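\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Every point is critical: an elementary proof]
{An elementary proof that every point in a Riemannian manifold is critical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 53C22}
\keywords{distance function, critical point, exponential map}

\begin{abstract}
Galaz-Garc\'ia and Guijarro proved that each point of a closed Riemannian
manifold is a critical point of the distance function from some other point.
We give a short proof that needs neither smoothing nor algebraic topology:
from a point violating the theorem we construct a compact one-dimensional
manifold with exactly one endpoint.
\end{abstract}

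\maketitle

\section{Main result}

Riemannian distance functions need not be smooth, but they have a useful
critical point theory, which originates in the work of Grove and Shiohama
\cite{GroShio}. A point $p$ is \emph{critical} for a point $q\neq p$, or for
the distance function from $q$, if every unit vector at $p$ makes an angle of
at most $\pi/2$ with some minimal geodesic from $p$ to $q$. Equivalently, no
vector $w\in T_pM$ has positive inner product with the initial velocities of
all these geodesics. Accounts of the theory and its applications can be found
in \cite{Chee} and \cite{Gro}.

In most applications $q$ is fixed and $p$ varies. B\'ar\'any, Itoh, V\^ilcu
and Zamfirescu \cite{BIVZ} fixed $p$ instead, and showed that on a compact
Alexandrov surface without boundary it is always critical for some $q$. Their
argument rests on the structure of the cut locus of a surface and on a count
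of winding numbers modulo $2$. The number of such points $q$ was studied
further in \cite{IVZ}. In arbitrary dimension, Galaz-Garc\'ia and Guijarro
obtained the following result.

\begin{theorem}[{\cite[Theorem 1]{GG}}]
\label{T:Main}
Every point $p$ of a closed Riemannian manifold $M$ is critical for the
distance function from some point $q\in M\setminus\{p\}$.
\end{theorem}

As usual, $M$ is connected and has positive dimension. It need not be
orientable.

The proof in \cite{GG} is the only earlier one we know of that covers all
dimensions. It mollifies the distance $d\colon M\times M\to\mathbb{R}$ in both
variables, compares the gradient of the result with an average of parallel
translates of $\nabla d$, and concludes with an index computation and the Euler
class of the normal bundle of $M\times\{p\}$. We keep its guiding idea, which
is to reach a contradiction from a map $M\to T_pM$ with a single zero. The aim
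of this note is to show that such a map can be written down directly from the
definition of a critical point, without smoothing or differentiating any
distance function, and without estimates. From geometry we use only the
Hopf--Rinow theorem and normal coordinates. From topology we use a partition of
unity, Sard's theorem and the classification of compact one-dimensional
manifolds.

The two devices in the proof are classical. Gluing vectors that satisfy a
half-space condition is the standard way to build gradient-like fields for
distance functions \cite{GroShio,Gro}; compare also Browder's selection
argument \cite{Bro}. Here we glue in the variable $q$, so that all the vectors
lie in the one space $T_pM$. The last step is Hirsch's argument for the
no-retraction theorem \cite{Hir}, in the smooth form given in \cite[\S 2]{Mil}.

Section~\ref{S:Proof} contains the proof, followed by two remarks.

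\section{Proof of Theorem~\ref{T:Main}}
\label{S:Proof}

Suppose that $p$ is critical for no point $q\neq p$. We will extend the normal
coordinates near $p$ to a smooth map $F\colon M\to T_pM$ that vanishes only at
$p$, and then look at the preimage of a ray. There are three steps.

\medskip

\noindent\textbf{Step 1.} Parametrize the minimal geodesics issuing from $p$
on $[0,1]$, and consider their initial velocities:
\[
D=\{\,v\in T_pM : |v|=d(p,\exp_p v)\,\},\qquad D_q=D\cap\exp_p^{-1}(q).
\]
The set $D$ is closed and bounded, hence compact, and every $D_q$ is non-empty
by the Hopf--Rinow theorem. For $w\in T_pM$, let
\[
U_w=\{\,q\in M : \ip{w}{v}>0 \text{ for all } v\in D_q\,\}.
\]
This set is open, because its complement is the image under $\exp_p$ of the
compact set $\{v\in D:\ip{w}{v}\leq 0\}$. It does not contain $p$, because
$0\in D_p$. Our assumption says precisely that the sets $U_w$ cover
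$M\setminus\{p\}$.

\medskip

\noindent\textbf{Step 2.} Choose $r>0$ so that $\exp_p$ maps the ball
$\{|v|<r\}$ diffeomorphically onto an open set $B$, and write $\log$ for the
inverse map. If $q\in B$, then $d(p,q)<r$, and so $D_q=\{\log q\}$.

Since $M$ is compact, it has a finite cover $B,U_{w_1},\dots,U_{w_k}$. Take a
smooth partition of unity $\phi_0,\phi_1,\dots,\phi_k$ with supports in these
respective sets, and define a smooth map $F\colon M\to T_pM$ by
\[
F(q)=\phi_0(q)\log q+\sum_{i=1}^k\phi_i(q)\,w_i,
\]
the first term being zero outside $B$. The supports of $\phi_1,\dots,\phi_k$
are closed and miss $p$, so $F=\log$ near $p$. Given $q\neq p$, pick any
$v\in D_q$. Then $v\neq 0$, and
\[
\ip{F(q)}{v}=\phi_0(q)\,|v|^2+\sum_{i=1}^k\phi_i(q)\,\ip{w_i}{v}>0,
\]
since $\ip{w_i}{v}>0$ whenever $\phi_i(q)>0$. Thus $F$ vanishes only at $p$.

\medskip

\noindent\textbf{Step 3.} By Sard's theorem, the map $G=F/|F|$ from
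$M\setminus\{p\}$ to the unit sphere of $T_pM$ has a regular value $u$. The set
\[
\Gamma=F^{-1}\big(\{tu:t\geq 0\}\big)=G^{-1}(u)\cup\{p\}
\]
is closed in $M$, hence compact. As $u$ is a regular value,
$\Gamma\setminus\{p\}$ is a one-dimensional manifold without boundary. Near
$p$, where $F=\log$, the set $\Gamma$ is the arc
$\{\exp_p(tu):0\leq t<\varepsilon\}$. Therefore $\Gamma$ is a compact
one-dimensional manifold whose only boundary point is $p$. This is impossible:
a compact one-dimensional manifold is a finite disjoint union of circles and
closed intervals \cite[Appendix]{Mil}, so it has an even number of boundary
points. \hfill$\square$

\begin{rem}
With the degree modulo $2$ at hand \cite[\S 4]{Mil}, Step~3 reduces to one
sentence: the regular value $0$ of $F$ has one preimage, while a point outside
the compact set $F(M)$ has none.
\end{rem}

\begin{rem}
Theorem~\ref{T:Main} says that $0$ lies in the convex hull of $D_q$ for some
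$q\neq p$. The same proof gives more. Let $x$ be any point outside the cut
locus of $p$, and write $D_x=\{v_0\}$. Then \emph{$v_0$ lies in the convex hull
of $D_q$ for some $q\neq x$.} Indeed, we used only that $\exp_p$ maps the
compact set $D\ni 0$ continuously onto $M$, and that over a neighborhood of the
image of $0$ this map is one-to-one, with a smooth chart as its inverse. The map
$v\mapsto\exp_p(v_0+v)$ on $D-v_0$ has the same properties. Hence there is a
point $q\neq x$ for which no vector has positive inner product with all of
$D_q-v_0$. Since $D_q$ is compact, the claim follows from the separation theorem
for convex sets.
\end{rem}

\end{document}
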